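\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ca}{\operatorname{Ca}}
\newcommand{\AM}{\operatorname{AM}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\Mab}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\dn}{^{\downarrow}}
\title{Contractibility of Calabi-energy sublevels\\
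and convex conditions on scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every nonempty sublevel of the Calabi energy in a K\"ahler
class is contractible, whether it is strict or not. More generally, the
metrics satisfying any convex condition on the distribution of the scalar
curvature form an empty or contractible space. Geodesic rays decide when
such a condition can be met strictly. On a polarized manifold, we deduce
that test configurations compute the infimum of the $L^p$ Calabi energy
for every $1\le p\le\infty$. In a K-semistable real ample class, the scalar
curvature can be made uniformly close to a constant.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The scalar curvature of a K\"ahler metric behaves like a moment map, and
the Calabi energy like its squared norm. The finite-dimensional theory
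suggests that the sublevels of this energy should be topologically trivial.
It also suggests, by analogy with Kirwan's theorem~\cite{Kirwan}, that the
possible scalar curvatures, taken up to rearrangement, should fill out a
convex set. The natural way to deform a sublevel is the Calabi flow, but
this flow can become singular in finite time~\cite{OpenAI}.

Li and Wang~\cite[Theorem 1.1]{LW} replaced the flow by one implicit time
step and proved that nonempty strict sublevels are path connected. By a
different method, Sha~\cite{Sha} proved that the metrics of positive scalar
curvature in a K\"ahler class form an empty or contractible space. We prove
a theorem that contains both results.

Throughout, $(X^n,\omega_0)$ is a compact connected K\"ahler manifold, and
\[
 \omega_u=\omega_0+\sqrt{-1}\partial\bar\partial u,\qquad
 d\mu_u=\frac{\omega_u^n}{\int_X\omega_0^n},\qquad
 R_u=S_u-\underline S,\qquad \Ca(u)=\int_XR_u^2\,d\mu_u .
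\]
Here $S_u$ is the complex scalar curvature and $\underline S$ is its average.
Let $\HH$ be the space of smooth K\"ahler potentials. The Aubin--Mabuchi
energy $\AM$ and the K-energy $\Mab$ vanish at $0$ and have differentials
$\mu_u$ and $-R_u\mu_u$. We identify the metrics in $[\omega_0]$ with
$\HH_0=\HH\cap\AM^{-1}(0)$ and use the $C^\infty$ topology.

\subsection{Sublevels and convex conditions}

For a function $g$ on a probability space, let $g\dn$ be the nonincreasing
function on $(0,1)$ with the same distribution. The \emph{profile} of
$u\in\HH$ is $\rho_u=R_u\dn$, computed with $\mu_u$. It lies in the cone
$\DD$ of bounded nonincreasing functions on $(0,1)$ with mean zero. We order
$\DD$ by majorization:
\[
 g\prec f\quad\Longleftrightarrow\quad
 \int_0^sg\le\int_0^sf\quad\text{for all }0<s<1 .
\]
Atiyah and Bott~\cite{AB} use the same order for Harder--Narasimhan types.
A \emph{convex condition} is a nonempty convex set $\CC\subset\DD$ such that
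$g\prec f\in\CC$ implies $g\in\CC$. No openness or closedness is required.
Put
\[
 \HH(\CC)=\{u\in\HH_0:\rho_u\in\CC\}.
\]
Every bound $\int_X\chi(S_u)\,d\mu_u<c$ or $\le c$ with $\chi$ convex is of
this form, unless no element of $\DD$ satisfies it. So are pointwise upper
and lower bounds for $S_u$.

\begin{theorem}[Contractibility]\label{thm:main}
For every convex condition $\CC$, the space $\HH(\CC)$ is empty or
contractible.
\end{theorem}

\begin{corollary}\label{cor:sublevels}
Let $1\le p\le\infty$, let $c\in\mathbb R$, and let $I\subset\mathbb R$ be an
interval. The subsets of $\HH_0$ defined by
\[
 \|R_u\|_{L^p(\mu_u)}<c,\qquad \|R_u\|_{L^p(\mu_u)}\le c,\qquad
 S_u(X)\subset I,
\]
and all intersections of such subsets, are empty or contractible.
The nonempty strict sublevels in the space of normalized $C^{4,\alpha}$
potentials, $0<\alpha<1$, are also contractible.
\end{corollary}

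For $p=2$, this strengthens path connectedness in~\cite[Theorem 1.1]{LW} to
contractibility and includes the closed sublevels. The interval
$I=(0,\infty)$ gives Sha's theorem. Convexity cannot be dropped from
Theorem~\ref{thm:main}, as Remark~\ref{rem:sharp} shows.

\subsection{Energy infima and stability}

We next ask when a condition can be satisfied. Put
$e=\mathbf 1_{(0,1/2)}-\mathbf 1_{(1/2,1)}\in\DD$. The \emph{interior} and
the \emph{support function} of $\CC$ are
\[
 \CC^\circ=\{f\in\DD:f+\delta e\in\CC\text{ for some }\delta>0\},\qquad
 \sigma_\CC(\lambda)=\sup_{f\in\CC}\int_0^1f\lambda\dn .
\]
For strict $L^p$ bounds and open intervals, $\CC^\circ=\CC$.

By a \emph{ray} we mean a geodesic ray $\ell$ in the finite-energy space
$\EE^1$ that starts at $0$ and is not of the form $\ell_t=ct$. Let
$\Mab^\infty(\ell)=\lim_{t\to\infty}\Mab(\ell_t)/t$, and let
$\lambda_\ell\in L^1(0,1)$ be the rearrangement of its initial velocity with
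respect to $\mu_0$.

\begin{theorem}[Existence]\label{thm:existence}
Let $\CC\ne\{0\}$ be a convex condition. Then $\HH(\CC^\circ)$ is nonempty if
and only if $\Mab^\infty(\ell)+\sigma_\CC(\lambda_\ell)>0$ for every ray
$\ell$.
\end{theorem}

For positive scalar curvature, stability criteria of this kind are due to
Sha~\cite{Sha,Sha2}. Hirai~\cite{Hirai} proved a related duality for convex
functions on finite-dimensional Hadamard manifolds.

Put $\|\lambda\|_{(q)}=\min_{a\in\mathbb R}\|\lambda-a\|_{L^q}$. For a normal
ample test configuration $\mathcal X$ of a polarized manifold, let
$\Mab^{\NA}(\mathcal X)$ be the non-Archimedean K-energy of~\cite{BHJ}. Let
$\lambda_{\mathcal X}$ be the nonincreasing function whose distribution is
the Duistermaat--Heckman measure.

\begin{theorem}[$L^p$ Calabi infima]\label{thm:Lp}
Let $1\le p\le\infty$ and $1/p+1/q=1$. In every K\"ahler class,
\begin{equation}\label{eq:Lp}
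 \inf_{u\in\HH}\|R_u\|_{L^p(\mu_u)}
 =\max\Bigl\{0,\ \sup_{\ell:\ \lambda_\ell\in L^q}
       \frac{-\Mab^\infty(\ell)}{\|\lambda_\ell\|_{(q)}}\Bigr\},
\end{equation}
and the supremum is attained when it is positive. If $[\omega_0]=2\pi c_1(L)$,
then also
\begin{equation}\label{eq:Lp-tc}
 \inf_{u\in\HH}\|R_u\|_{L^p(\mu_u)}
 =\max\Bigl\{0,\ \sup_{\mathcal X}
   \frac{-\Mab^{\NA}(\mathcal X)}{\|\lambda_{\mathcal X}\|_{(q)}}\Bigr\},
\end{equation}
where $\mathcal X$ ranges over the normal ample test configurations of
$(X,L)$ with nonzero norm.
\end{theorem}

Lower bounds of this type were proved by Donaldson~\cite{Donaldson} and
Hisamoto~\cite{His16}, who center $\lambda_{\mathcal X}$ at its mean. Our norm
is the one dual to $L^p$ on functions of mean zero, and the two agree for
$p=2$. In that case, \eqref{eq:Lp} is the theorem of Xia~\cite{Xia} combined
with~\cite[Theorem 1.2]{LW} or~\cite[Theorem 8.1]{Hisamoto}. The case $p=2$ of
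\eqref{eq:Lp-tc} is Donaldson's conjecture, proved by
Hisamoto~\cite[Theorem 1.1]{Hisamoto}.

The same data describe all limits of profiles.

\begin{theorem}[Convexity]\label{thm:convex}
A function $f\in\DD$ is an $L^1$ limit of profiles of metrics in $[\omega_0]$
if and only if
\begin{equation}\label{eq:body}
 \Mab^\infty(\ell)+\int_0^1f\lambda_\ell\ge0\qquad\text{for every ray }\ell.
\end{equation}
In particular, these limits form a convex set. If $[\omega_0]=2\pi c_1(L)$,
then \eqref{eq:body} is equivalent to
$\Mab^{\NA}(\mathcal X)+\int_0^1f\lambda_{\mathcal X}\ge0$ for every test
configuration $\mathcal X$.
\end{theorem}

\begin{corollary}\label{cor:semistable}
If $\inf_\HH\|R_u\|_{L^1(\mu_u)}=0$, then $\inf_\HH\sup_X|S_u-\underline S|=0$.
The conclusion holds in every cohomologically K-semistable real ample class.
\end{corollary}

This improves~\cite[Corollary 1.3]{LW} from $L^2$ to $L^\infty$. Almost
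constant scalar curvature on K-semistable manifolds is also studied by Tian
and Zhang~\cite{TZ}, who construct such metrics explicitly on an example of
Liu.

\subsection{Outline of the proofs}

The resolvent equation of Streets~\cite{Streets} says that $R_u$ equals the
terminal velocity of the geodesic from a center $x$ to $u$, divided by a time
step $\tau$. Li and Wang~\cite{LW} solved it classically and applied it to a
path of centers. We keep this strategy, but we \emph{project} the right side
onto a compact convex condition. The solution then satisfies the condition,
up to a small error, for every center and every $\tau$. When $\tau$ is small,
centers that already satisfy the condition strictly barely move. A disc of
arbitrary centers is thereby pushed into the condition while its boundary
stays almost fixed. This proves contractibility of $\HH(\CC^\circ)$.

For the remaining metrics there is a linear alternative. Either a metric can
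be deformed into $\HH(\CC^\circ)$, or its scalar curvature is an increasing
function of a Killing potential. The second case occurs only when
$\HH(\CC^\circ)$ is empty. We then use the theory of weighted cscK metrics to
identify $\HH(\CC)$ with the product of a convex set and a Euclidean space.

Section~\ref{sec:resolvent} constructs the constrained resolvents.
Section~\ref{sec:contract} proves Theorem~\ref{thm:main}.
Section~\ref{sec:stability} treats infima and stability.

\section{Constrained resolvents}\label{sec:resolvent}

\subsection{Rearrangements and projections}

On an atomless probability space we have
$\int_0^sg\dn=\sup\{\int_Eg:|E|=s\}$. Hence bounded functions of mean zero
satisfy
\begin{equation}\label{eq:subadd}
 (g_1+g_2)\dn\prec g_1\dn+g_2\dn,\qquad g\dn\prec\|g\|_\infty e .
\end{equation}
We also use the Hardy--Littlewood inequality
$\int g_1g_2\le\int_0^1g_1\dn g_2\dn$ and the fact that rearrangement is an
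$L^p$ contraction. If $\lambda$ is nonincreasing, then $f\mapsto\int f\lambda$
is monotone for $\prec$. If it also has mean zero, then
\begin{equation}\label{eq:e}
 \int_0^1e\lambda=\|\lambda\|_{(1)}\ge\tfrac12\|\lambda\|_{L^1}.
\end{equation}
Since $s\mapsto\int_0^sf$ is concave, every nonzero $f\in\DD$ majorizes a
positive multiple of $e$. Thus, if $\CC\ne\{0\}$, then $\CC^\circ$ is a convex
condition and $(1-s)\CC\subset\CC^\circ$ for $0<s\le1$.

\begin{lemma}\label{lem:perturb}
Let $g,g_1,g_2$ have mean zero for probability volume forms $\mu,\mu_1,\mu_2$,
respectively. Suppose that $0\le t\le1$ and
\[
 |g_i|\le A,\qquad |d\mu_i/d\mu-1|\le\eta,\qquad
 |g-(1-t)g_1-tg_2|\le\eta .
\]
Then $g\dn\prec(1-t)g_1\dn+tg_2\dn+(1+2A)\eta e$, where each function is
rearranged with its own measure.
\end{lemma}

\begin{proof}
Let $\mu(E)=s$ and $m=\min(s,1-s)=\int_0^se$. Working on $E$ if $s\le1/2$, and
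on its complement otherwise, we obtain $|\mu_i(E)-s|\le\eta m$ and
\[
 \int_Eg\,d\mu\le(1-t)\int_Eg_1\,d\mu_1+t\int_Eg_2\,d\mu_2+(1+A)\eta m .
\]
Moreover,
$\int_Eg_i\,d\mu_i\le\int_0^{\mu_i(E)}g_i\dn\le\int_0^sg_i\dn+A\eta m$.
\end{proof}

Call a convex condition $\KK$ \emph{compact} if it is closed in $L^2$ and
bounded in $L^\infty$, say by $A$. An example is the \emph{hull} of
$f_1,\dots,f_m\in\DD$, which consists of all $f\in\DD$ majorized by a convex
combination of the $f_i$. By \eqref{eq:subadd}, the set
$\widetilde\KK=\{g\in L^2(0,1):g\dn\in\KK\}$ is closed and convex. Let $\Pi$
be the nearest-point projection onto it.

\begin{lemma}\label{lem:projection}
Let $\lambda\in L^2(0,1)$ be nonincreasing. Then
$\Pi\lambda=\psi_\lambda\circ\lambda$ for a nondecreasing $1$-Lipschitz
function $\psi_\lambda$. For every $\tau>0$,
\begin{equation}\label{eq:almost-support}
 \int_0^1\lambda\,\Pi(\lambda/\tau)\ge\max\{0,\ \sigma_\KK(\lambda)-A^2\tau\}.
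\end{equation}
\end{lemma}

\begin{proof}
The function $\Pi\lambda$ is the unique minimizer of $\|g-\lambda\|_2$ on
$\widetilde\KK$. By Moreau's decomposition, $\lambda-\Pi\lambda$ is the unique
minimizer of $\frac12\|r-\lambda\|_2^2+\sigma_\KK(r)$ on $L^2$. Rearranging a
competitor increases neither functional. Hence $\Pi\lambda$ and
$\lambda-\Pi\lambda$ are both nonincreasing, which is the first assertion.
For $g=\Pi(\lambda/\tau)$ and $f\in\KK$, we have
$\int(\lambda-\tau g)(f-g)\le0$. Therefore
$\int\lambda g\ge\int\lambda f-\frac\tau4\|f\|_2^2$. Take $f=0$, and then take
the supremum over $f$.
\end{proof}

\subsection{Geodesics and variational comparison}

A \emph{classical} potential is a function $u\in C^{4,\alpha}$, for some
$\alpha>0$, with $\omega_u>0$. Let $\Gamma_{u,v}$ be the weak geodesic from $u$
to $v$ on $[0,1]$, and put
\[
 \xi_{u,v}=\dot\Gamma_{u,v}(0),\qquad b_x(u)=-\xi_{u,x},\qquad
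 \lambda(x,u)=b_x(u)\dn ,
\]
where the rearrangement uses $\mu_u$. For a smooth closed $(1,1)$-form
$\theta$, let $J_\theta$ be a functional with differential
$(\tr_{\omega_u}\theta-\underline\theta)\mu_u$. The constant
$\underline\theta$ is the average of the trace. We use the following known
facts.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item If $x$ and $u$ are uniformly positive and bounded in $C^{3,\beta}$, then
$b_x(u)$ is bounded in $C^{0,1}$. On uniformly positive bounded subsets of
$C^{4,\alpha}$, it depends continuously on $(x,u)$ for the $C^0$ topology
\cite[Lemma 2.2]{LW}.
\item The function $\lambda(x,u)$ is also the rearrangement of $\xi_{x,u}$ with
respect to $\mu_x$. Its mean is $\AM(u)-\AM(x)$, and
$\|\lambda(x,u)-a\|_{L^1}=d_1(x+a,u)$ for $a\in\mathbb R$
\cite[Theorem 1]{Darvas}.
\item By the comparison principle,
$\|\lambda(x,u)-\lambda(x',u)\|_\infty\le\|x-x'\|_\infty$.
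\item If $\theta$ is K\"ahler, then
\[
 \Mab(v)-\Mab(u)\ge-\int_XR_u\xi_{u,v}\,d\mu_u,\qquad
 J_\theta(v)-J_\theta(u)\ge
 \int_X(\tr_{\omega_u}\theta-\underline\theta)\xi_{u,v}\,d\mu_u .
\]
The second inequality is strict unless $u-v$ is constant. See \cite{BB},
\cite[Lemma 3.3]{BDL20}, and \cite[Theorem 4.12]{BDL17}.
\end{enumerate}
By (G1), the identities and inequalities pass from smooth to classical
potentials. For classical potentials, equality in the last inequality still
forces the convex function $J_\theta\circ\Gamma_{u,v}$ to be affine, so the
strictness persists.

Let $y$ and $u$ be classical with $\AM(y)=\AM(u)$, and let $\delta\ge0$.
Combining (G2), (G4), the Hardy--Littlewood inequality and \eqref{eq:e}, we
obtain
\begin{equation}\label{eq:lower}
 \Mab(u)+\int_0^1(\rho_y+\delta e)\,\lambda(y,u)
 \ge\Mab(y)+\frac\delta2\,d_1(y,u).
\end{equation}

The next lemma is a first-order counterpart of Lempert's convexity theorem for
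the least action of invariant convex Lagrangians~\cite{Lempert}. We prove it
with rooftop envelopes.

\begin{lemma}\label{lem:key}
Let $x,u,v$ be classical, and put $b=b_x(u)$, $\lambda=\lambda(x,u)$, and
$\lambda'=\lambda(x,v)$. For every nondecreasing Lipschitz function $\psi$,
\begin{equation}\label{eq:key}
 \int_X\psi(b)\,\xi_{u,v}\,d\mu_u\le\int_0^1\psi(\lambda)(\lambda'-\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Write $P(u,v)$ for the largest $\omega_0$-psh function below $u$ and $v$.

\paragraph{Step 1.}
Fix $a\in\mathbb R$, and put $p=P(u,x+a)$ and $q=P(v,x+a)$. From (G2) and the
formula $d_1(u,x+a)=\AM(u)+\AM(x+a)-2\AM(p)$ of~\cite{Darvas}, we obtain
\begin{equation}\label{eq:roof}
 \int_0^1(\lambda-a)_+=\AM(u)-\AM(p).
\end{equation}
The same identity holds for $\lambda'$, $v$, and $q$. By~\cite{DR}, the
envelope $p$ has bounded Laplacian and equals $\inf_t(\Gamma_{u,x}(t)+at)$.
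Convexity in $t$ then gives $\{p=u\}=\{b\le a\}$. By
\cite[Proposition 2.2]{DarvasCompletion}, the measure $\mu_p$ agrees with
$\mu_u$ on this set, and the rest of its mass lies on $\{p=x+a\}$.

The comparison principle gives $\Gamma_{p,q}(t)\le\min\{\Gamma_{u,v}(t),x+a\}$.
Since $\AM$ is affine on geodesics and concave on line segments,
\[
 t(\AM(q)-\AM(p))\le\int_X(\Gamma_{p,q}(t)-p)\,d\mu_p
 \le\int_{\{b\le a\}}(\Gamma_{u,v}(t)-u)\,d\mu_u .
\]
Divide by $t$ and let $t\downarrow0$. Using \eqref{eq:roof} and
$\AM(v)-\AM(u)=\int\xi_{u,v}\,d\mu_u$, we find
\begin{equation}\label{eq:hinge}
 \int_0^1(\lambda'-a)_+-\int_0^1(\lambda-a)_+
 \ge\int_{\{b>a\}}\xi_{u,v}\,d\mu_u .
\end{equation}

\paragraph{Step 2.}
Let $m=\mu_u\{b>a\}$. Replacing $v$ by $v-c$ subtracts $c$ from both
$\lambda'$ and $\xi_{u,v}$. Choose $c$ so that $\lambda'-c-a$ is nonnegative on
$(0,m)$ and nonpositive on $(m,1)$. In \eqref{eq:hinge} for $v-c$, the terms
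$cm$ cancel, and we obtain
\[
 \int_0^m(\lambda'-\lambda)\ge\int_{\{b>a\}}\xi_{u,v}\,d\mu_u .
\]
This is \eqref{eq:key} for $\psi=\mathbf 1_{(a,\infty)}$. For constant $\psi$,
equality holds. Integration against $d\psi(a)$ gives the general case.
\end{proof}

\subsection{The resolvent equation}

Fix a compact convex condition $\KK$, a center $x\in\HH_0$, and
$\tau,\varepsilon\in(0,1]$. For classical $u$, define
\[
 g_x(u)=\psi_{\lambda(x,u)/\tau}\bigl(b_x(u)/\tau\bigr).
\]
This function has mean zero, and $g_x(u)\dn=\Pi(\lambda(x,u)/\tau)\in\KK$. It
is unchanged when a constant is added to $u$. Under the bounds in (G1),
\begin{equation}\label{eq:g-bounds}
 \|g_x(u)\|_{C^0}\le A,\qquad \|g_x(u)\|_{C^{0,\beta}}\le C\tau^{-\beta}
 \quad(0<\beta\le1).
\end{equation}
It is also continuous into $C^0$ on the sets in (G1). Indeed, $\Pi$ is
continuous in $L^2$ and the functions $\psi$ are uniformly Lipschitz. Any
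limit of them is therefore determined on the range of the continuous function
$b_x(u)/\tau$.

The constrained resolvent equation is
\begin{equation}\label{eq:resolvent}
 R_u=g_x(u)+\varepsilon(\tr_{\omega_u}\omega_x-n).
\end{equation}
The last term serves only to make the solution unique. We call $\KK$
\emph{coercive} if there are $\delta_0,C_0>0$ with
\[
 \Mab(u)+\sigma_\KK(\lambda(0,u))\ge\delta_0\,d_1(0,u)-C_0
 \qquad(u\in\HH_0).
\]
By \eqref{eq:lower} and (G3), this holds whenever $\HH(\KK^\circ)$ is nonempty.

\begin{theorem}[Constrained resolvents]\label{thm:resolvent}
Let $\KK$ be compact and coercive. Then \eqref{eq:resolvent} has a unique
classical solution $u$ with $\AM(u)=0$. It depends continuously on $x$ in
$C^4$, and
\begin{equation}\label{eq:energy}
 \Mab(u)+\sigma_\KK(\lambda(x,u))\le\Mab(x)+A^2\tau .
\end{equation}
For $x$ in a compact subset of $\HH_0$ and $0<\beta<1$, there are constants
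independent of $x$, $\tau$, and $\varepsilon$ such that
\begin{equation}\label{eq:estimates}
 C^{-1}\omega_0\le\omega_u\le C\omega_0,\qquad
 \|u\|_{C^{3,\beta}}\le C_\beta,\qquad
 \|u\|_{C^{4,\beta}}\le C_\beta\tau^{-\beta}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\Lambda>0$ with $\Ric(\omega_x)+\Lambda\omega_x>0$ for all the centers
under consideration. Following the twisting used by Hisamoto~\cite{Hisamoto},
put
\[
 \theta_t=t\varepsilon\omega_x+(1-t)(\Ric(\omega_x)+\Lambda\omega_x),
 \qquad0\le t\le1,
\]
and consider the equations
\begin{equation}\label{eq:path}
 R_u=t\,g_x(u)+\tr_{\omega_u}\theta_t-\underline{\theta_t}.
\end{equation}
The case $t=1$ is \eqref{eq:resolvent}.

\paragraph{Step 1.}
We bound the entropy of a normalized classical solution of \eqref{eq:path}.
Normalize every $J_\theta$ to vanish at $x$, and put
$B=\int g_x(u)b_x(u)\,d\mu_u$. Applying (G4) with $v=x$ gives
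\begin{equation}\label{eq:compare}
 \Mab(u)-\Mab(x)+J_{\theta_t}(u)+tB\le0 .
\end{equation}
The functional $J_{\omega_x}$ is Aubin's $I-J$ based at $x$. It is nonnegative
and at least $c\,d_1(0,u)-C$. For $t=1$, inequality \eqref{eq:energy} thus
follows from \eqref{eq:compare} and \eqref{eq:almost-support}.

The Chen--Tian formula reads $\Mab-\Mab(x)=H_x-J_{\Ric(\omega_x)}$, where
$H_x(u)\ge0$ is the entropy of $\mu_u$ relative to $\mu_x$. Hence
\eqref{eq:compare} can be written as
\[
 t\bigl[\Mab(u)-\Mab(x)+B+\varepsilon J_{\omega_x}(u)\bigr]
 +(1-t)\bigl[H_x(u)+\Lambda J_{\omega_x}(u)\bigr]\le0 .
\]
Both brackets are at least $c\,d_1(0,u)-C$. For the first, use
\eqref{eq:almost-support}, (G3), and coercivity. Therefore $d_1(0,u)\le C$.
Since $B\ge0$ and $|J_\theta(u)|\le C_\theta(1+d_1(0,u))$, inequality
\eqref{eq:compare} now gives $H_x(u)\le C$.

\paragraph{Step 2.}
The function $F=\log(\omega_u^n/\omega_0^n)$ satisfies
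\begin{equation}\label{eq:F}
 \Delta_uF=-f+\tr_{\omega_u}\eta,\qquad
 \eta=\Ric(\omega_0)-\theta_t,\quad
 f=\underline S-\underline{\theta_t}+t\,g_x(u).
\end{equation}
For such a system, Chen and Cheng~\cite[Theorem 5.3]{CC} bound
$\|u-\sup u\|_{W^{4,p}}+\|F\|_{W^{2,p}}$ for every finite $p$. The bound
depends only on $p$, $\omega_0$, the entropy, $\|f\|_\infty$, and $\eta$. It
extends to classical potentials by approximation in $C^4$. Since
$d_1(0,u)$ controls $\sup u$, this proves the first two estimates in
\eqref{eq:estimates}. Now \eqref{eq:g-bounds} applies. Schauder estimates for
\eqref{eq:F} give $\|F\|_{C^{2,\beta}}\le C_\beta\tau^{-\beta}$. The Schauder
estimates for the once differentiated Monge--Amp\`ere equation then give the
third estimate. All constants are uniform in $t$.

\paragraph{Step 3.}
We prove existence by degree. In the space
$\{\varphi\in C^{4,1/2}:\int\varphi\,d\mu_x=0\}$, let $\mathcal O$ be the
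bounded open set defined by $\|\varphi\|_{C^{4,1/2}}<N$ and
$\omega_{x+\varphi}>N^{-1}\omega_x$. By Step 2, we may choose $N$ so that
$\mathcal O$ contains $0$ and all solutions of \eqref{eq:path}, up to additive
constants. For $\varphi\in\overline{\mathcal O}$ and $u=x+\varphi$, put
\[
 Q_t=\begin{cases}
 \tr_{\omega_u}(\Ric(\omega_x)-\theta_t)-\underline S
      +\underline{\theta_t}-t\,g_x(u),&0\le t\le1,\\
 (1+t)\Lambda\,\Delta_u\varphi,&-1\le t\le0 .
 \end{cases}
\]
The two formulas agree at $t=0$. The function $Q_t$ has $\mu_u$-mean zero and
is bounded in $C^{0,1}$. Solve $\Delta_uF'=Q_t$ with $\int e^{F'}d\mu_x=1$.
Then use Yau's theorem~\cite{Yau} to solve
$\omega_{x+\varphi'}^n=e^{F'}\omega_x^n$ with $\int\varphi'\,d\mu_x=0$, and set
$T_t(\varphi)=\varphi'$. The functions $F'$ are bounded in $C^{2,3/4}$, so the
functions $\varphi'$ are bounded in $C^{4,3/4}$. Since both equations have
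unique solutions, $T_t$ is a continuous compact homotopy.

For $t\ge0$, its fixed points are the solutions of \eqref{eq:path}. For
$t\le0$, a fixed point satisfies
$\omega_{x+\varphi}^n=e^{(1+t)\Lambda\varphi+c}\omega_x^n$, so $\varphi=0$ by the
maximum principle. Thus no fixed point lies on $\partial\mathcal O$. As
$T_{-1}\equiv0$, the Leray--Schauder degree of $\mathrm{id}-T_1$ is one. Hence
\eqref{eq:resolvent} has a solution.

\paragraph{Step 4.}
Suppose that $u\ne v$ are normalized solutions. Put $\lambda=\lambda(x,u)$,
$\lambda'=\lambda(x,v)$, and $\mathcal N=\Mab+\varepsilon J_{\omega_x}$. By (G4)
and Lemma~\ref{lem:key},
\[
 \mathcal N(v)-\mathcal N(u)>-\int_Xg_x(u)\,\xi_{u,v}\,d\mu_u
 \ge-\int_0^1\Pi(\lambda/\tau)(\lambda'-\lambda).
\]
Exchange $u$ and $v$ and add. The result is
$0>\int(\Pi(\lambda'/\tau)-\Pi(\lambda/\tau))(\lambda'-\lambda)$, which is
impossible for a projection onto a convex set. This proves uniqueness.
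Continuity in $x$ follows from uniqueness, the last estimate in
\eqref{eq:estimates}, and the continuity of $g_x(u)$.
\end{proof}

We record how the theorem will be used. Suppose that
$\KK+2\delta e\subset\CC$, and let the centers range over a compact set. By
\eqref{eq:estimates}, we can fix $\varepsilon$, independently of $\tau$, so that
the last term of \eqref{eq:resolvent} is bounded by $\delta$. By
\eqref{eq:subadd}, every solution then satisfies
\begin{equation}\label{eq:inside}
 \rho_u+\delta e\in\CC .
\end{equation}

\section{Contractibility}\label{sec:contract}

Until the proof of Theorem~\ref{thm:main} at the end of this section, we assume
that $\CC\ne\{0\}$.

\subsection{Open conditions}

\begin{proposition}\label{prop:open}
The space $\HH(\CC^\circ)$ is empty or contractible. The same is true of the
corresponding space of normalized $C^{4,\alpha}$ potentials.
\end{proposition}

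\begin{proof}
By Lemma~\ref{lem:perturb}, the set
$O=\{u\in C^4(X):\omega_u>0,\ \rho_u\in\CC^\circ\}$ is open in $C^4$. By
Palais~\cite[Theorem 16]{Palais}, the inclusions of $O\cap C^\infty$ and
$O\cap C^{4,\alpha}$ in $O$ are homotopy equivalences. These spaces are
contractible once they are nonempty and their homotopy groups vanish
\cite[Theorem 15]{Palais}. Normalization only removes a factor $\mathbb R$.
It therefore suffices to show that every map
$\mathbb S^k\to\HH(\CC^\circ)$, $k\ge0$, is null-homotopic in $O$.

\paragraph{Step 1.}
Let $Y$ be the image of such a map. For $y\in Y$, choose $\delta_y>0$ with
$\rho_y+4\delta_ye\in\CC$. By Lemma~\ref{lem:perturb}, we have
$\rho_{y'}\prec\rho_y+\delta_ye$ for $y'$ near $y$. Cover $Y$ by finitely many
such neighborhoods, with centers $y_i$. Let $\KK$ be the hull of the functions
$\rho_{y_i}+2\delta_{y_i}e$, and put $\delta=\min_i\delta_{y_i}$. Then
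\begin{equation}\label{eq:choice}
 \rho_y+\delta e\in\KK\quad(y\in Y),\qquad \KK+2\delta e\subset\CC .
\end{equation}
In particular, $\KK$ is coercive.

Since $\HH$ is convex, the given sphere extends to a disc in $\HH_0$. Apply
Theorem~\ref{thm:resolvent} with the points of this disc as centers, and fix
$\varepsilon$ so that \eqref{eq:inside} holds. For each $\tau\in(0,1]$, we
obtain a disc in $O$. It remains to join its boundary to the original sphere.

\paragraph{Step 2.}
Let $u$ be the solution with center $y\in Y$. From \eqref{eq:lower},
\eqref{eq:choice}, and \eqref{eq:energy}, we get
$d_1(y,u)\le2A^2\tau/\delta$. The distance $d_1$ controls
$\|u-y\|_{L^1(\mu_y)}$ by~\cite[Theorem 3]{Darvas}. Interpolating with the
$C^{3,1/2}$ bound, we find $\kappa=\kappa(n)\in(0,1)$ such that
\[
 \|u-y\|_{C^3}\le C\tau^\kappa,\qquad \|u\|_{C^4}\le C\tau^{-\kappa/2}.
\]
The second bound is \eqref{eq:estimates} with $\beta=\kappa/2$.

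The scalar curvature is affine in the fourth derivatives of the potential, with
coefficients that are smooth functions of the derivatives of order two and
three. For $u_t=(1-t)y+tu$, it follows that
\[
 \|R_{u_t}-(1-t)R_y-tR_u\|_\infty
 \le C\|u-y\|_{C^3}(1+\|u\|_{C^4})\le C\tau^{\kappa/2}.
\]
The ratios of the volume forms are $1+O(\tau^\kappa)$, and $|R_u|\le A+\delta$.
Hence Lemma~\ref{lem:perturb} gives
\[
 \rho_{u_t}\prec(1-t)\rho_y+t\rho_u+C\tau^{\kappa/2}e .
\]
Both $\rho_y+\delta e$ and $\rho_u+\delta e$ belong to $\CC$. For small $\tau$,
we conclude that $u_t\in O$ for all $y\in Y$ and $t\in[0,1]$. These segments
form the required homotopy.
\end{proof}

\subsection{Deformation into the interior}

Put $D\phi=\bar\partial\nabla^{1,0}\phi$, and let $L_u$ be the real part of the
Lichnerowicz operator $D^*D$ of $\omega_u$. It is elliptic and self-adjoint,
and its kernel on real functions consists of the Killing potentials. The
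linearization of scalar curvature is
\begin{equation}\label{eq:linearization}
 \frac d{dt}\Big|_{t=0}R_{u+t\xi}
 =-L_u\xi+\tfrac12\langle\nabla R_u,\nabla\xi\rangle .
\end{equation}
See~\cite[Chapter 4]{Sze}. The critical set of a nonconstant Killing potential
$h$ is a proper analytic subset. Hence the level sets of $h$ have measure
zero, and $h\dn$ is continuous and strictly decreasing.

\begin{lemma}\label{lem:alternative}
For $u\in\HH(\CC)$, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item There is $\xi\in C^\infty(X)$ with $(R_u-L_u\xi)\dn\in\CC^\circ$. In this
case, $u+t\xi$ has profile in $\CC^\circ$ for all small $t>0$.
\item There is a nonconstant Killing potential $h$ of mean zero with
\begin{equation}\label{eq:normal}
 \int_XhR_u\,d\mu_u=\int_0^1h\dn\rho_u=\sigma_\CC(h\dn).
\end{equation}
In this case, $\HH(\CC^\circ)$ is empty.
\end{enumerate}
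\end{lemma}

\begin{proof}
\emph{Step 1.}
Among continuous functions of $\mu_u$-mean zero, the set
$\mathcal U=\{g:g\dn\in\CC^\circ\}$ is nonempty, open, and convex by
\eqref{eq:subadd}. Suppose that it misses the affine space
$R_u+L_u(C^\infty)$. The Hahn--Banach theorem gives a nonzero signed measure
$\nu$ of total mass zero that annihilates $L_u(C^\infty)$ and satisfies
$\nu(g)\le\nu(R_u)$ on $\mathcal U$. By elliptic regularity, $\nu=h\mu_u$ for a
nonconstant Killing potential $h$.

Given $f\in\CC$, put $g=f\circ(h\dn)^{-1}\circ h$. Then $g\dn=f$ and
$\int hg\,d\mu_u=\int h\dn f$. The heat semigroup is doubly stochastic, so
$(1-s)\exp(s\Delta_u)g\in\mathcal U$ for $0<s<1$. Letting $s\downarrow0$, we
obtain $\sigma_\CC(h\dn)\le\int hR_u\,d\mu_u$. The Hardy--Littlewood inequality
and $\rho_u\in\CC$ now give \eqref{eq:normal}.

\paragraph{Step 2.}
Suppose that $(R_u-L_u\xi)\dn+\delta e\in\CC$. Let $\Psi_t$ be the flow of
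$-\frac12\nabla\xi$, where at time $t$ the gradient is taken for
$\omega_{u+t\xi}$. Then $\Psi_t^*\omega_{u+t\xi}=\omega_u$. By
\eqref{eq:linearization},
\[
 R_{u+t\xi}\circ\Psi_t=(1-t)R_u+t(R_u-L_u\xi)+O(t^2).
\]
It follows from \eqref{eq:subadd} and the convexity of $\CC$ that
\begin{equation}\label{eq:push}
 \rho_{u+t\xi}+(t\delta-Ct^2)e\in\CC\qquad\text{for small }t>0 .
\end{equation}

\paragraph{Step 3.}
Suppose that \eqref{eq:normal} holds. The flow of $\frac12\nabla h$ generates a
smooth geodesic $u_t\in\HH_0$ with $\lambda(u,u_t)=th\dn$ and
$\Mab(u_t)=\Mab(u)-t\int hR_u\,d\mu_u$. If $\rho_y+\delta e\in\CC$ for some
$y\in\HH_0$ and $\delta>0$, apply \eqref{eq:lower} to $u_t$. Divide by $t$, use
(G3), and let $t\to\infty$. This gives
$\int(\rho_y+\delta e)h\dn>\int hR_u\,d\mu_u$, contrary to \eqref{eq:normal}.
\end{proof}

\begin{proposition}\label{prop:boundary}
If $\HH(\CC^\circ)$ is nonempty, then $\HH(\CC)$ is contractible.
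\end{proposition}

\begin{proof}
Alternative (a) holds at every point of $\HH(\CC)$. For fixed $\xi$ it is an
open condition on $u$, and for fixed $u$ it is a convex condition on $\xi$.
A partition of unity on the metrizable space $\HH(\CC)$ therefore gives a
continuous choice $u\mapsto\xi_u$. The constants in \eqref{eq:push} are locally
uniform in $u$. Hence there is a continuous function $t(u)>0$ such that
$u+t\xi_u$ has profile in $\CC^\circ$ for $0<t\le t(u)$. After normalization,
the maps $u\mapsto u+s\,t(u)\xi_u$, $0\le s\le1$, deform $\HH(\CC)$ within itself
into $\HH(\CC^\circ)$. The latter is contractible by
Proposition~\ref{prop:open}.
\end{proof}

\subsection{The lowest level}

It remains to treat conditions that can be met, but not strictly. Let $G$ be
the connected group of automorphisms generated by the holomorphic vector fields
with zeros, and let $\mathfrak g$ be its Lie algebra. The group $G$ acts
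properly on $\HH_0$. Its maximal compact subgroups $K$ are connected and
conjugate, and $G/K$ is a Euclidean space.

\begin{lemma}\label{lem:structure}
Let $h$ be a nonconstant Killing potential for $\omega_u$ with
$\int hR_u\,d\mu_u=\int h\dn\rho_u$. Put $I=h(X)$ and
$w=\rho_u\circ(h\dn)^{-1}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The function $w$ is smooth and nondecreasing on $I$, and $R_u=w(h)$. If
pairs $(u_j,h_j)$ of the same kind converge smoothly to $(u,h)$ and
$h_j(X)=I$, then $w_j\to w$ in $C^\infty(I)$.
\item If $w$ is nonconstant, the stabilizer of $u$ is a maximal compact
subgroup of $G$. The Hamiltonian vector field of $h$ is central in its Lie
algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h$ has null level sets, equality in the Hardy--Littlewood inequality
gives $R_u=w(h)$ almost everywhere. By continuity, this holds everywhere. The
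regular set of $h$ is connected and dense, so every interior value is taken at
a regular point. Restricting to a short curve through that point proves
smoothness and convergence near that value.

Let $a=\min I$. Choose minimum points $p_j$ of $h_j$ and, along a subsequence,
a limit $p$. The Hessian of $h$ at $p$ is nonzero, because a Killing field is
determined by its $1$-jet. Along suitable coordinate lines through $p_j$, we
can therefore write $h_j=a+s^2$ for smoothly converging parameters $s$. The
even functions $w_j(a+s^2)$ are smooth and converge smoothly. By Whitney's
theorem~\cite{Whitney} and the open mapping theorem, the same is true of $w_j$
near $a$. The maximum is treated in the same way.

(ii) We follow Calabi's argument for extremal metrics~\cite{Calabi}. Put
$\mathscr A\phi=g^{j\bar k}(h_{\bar k}\phi_j-h_j\phi_{\bar k})$. This operator is
self-adjoint and preserves $\ker D$. On $\ker D/\mathbb C\cong\mathfrak g$, it
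acts by the bracket with $\nabla^{1,0}h$. Calabi's identity becomes
\[
 \overline{D^*D}-D^*D=w'(h)\mathscr A .
\]
If $\phi\in\ker D$ is nonzero and $\mathscr A\phi=a\phi$, then
$\|D\bar\phi\|^2=a\int w'(h)|\phi|^2d\mu_u$. The integral is positive, since
$w'\ge0$, $w'\not\equiv0$, and $\phi$ cannot vanish on an open set. Thus
$a\ge0$, and the zero eigenspace is closed under conjugation. Conjugation
reverses the sign of $\mathscr A$, so all real elements of $\ker D$ have
eigenvalue zero. If $\mathfrak k$ is the Lie algebra of the stabilizer, we obtain
\[
 \mathfrak g=\mathfrak k^{\mathbb C}\oplus\mathfrak n,\qquad
 \mathfrak n=\bigoplus_{a>0}\mathfrak g_a ,
\]
and the Hamiltonian field $\zeta$ of $h$ is central in $\mathfrak k$.

Let $\mathfrak k'\supset\mathfrak k$ be the Lie algebra of a compact subgroup. It
is invariant under $\operatorname{ad}\zeta$, so it splits according to this
decomposition. An element of $\mathfrak k'\cap\mathfrak n$ is both
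$\operatorname{ad}$-nilpotent and $\operatorname{ad}$-semisimple. It therefore
commutes with $\zeta$, and so vanishes. Also $\mathfrak k'$ contains no nonzero
gradient field. Hence $\mathfrak k'=\mathfrak k$.
\end{proof}

We use the following result on weighted cscK metrics. Let $T\subset G$ be a
maximal torus, and let $m_u$ be the normalized moment map of a $T$-invariant
metric. Let $W$ be a positive smooth function on the moment polytope with
$\int W(m_u)\,d\mu_u=\underline S$.
\begin{enumerate}[label=(W),leftmargin=*]
\item The equation $S_u=W(m_u)$ has a $T$-invariant solution if and only if the
weighted K-energy is $T^{\mathbb C}$-invariant and coercive modulo
$T^{\mathbb C}$. The solution is unique up to $G$.
\end{enumerate}
Necessity is due to Apostolov, Jubert, and Lahdili~\cite{AJL}, and uniqueness
to Lahdili~\cite{Lahdili}. For sufficiency, see Di Nezza, Jubert, and
Lahdili~\cite[Theorem 1.1]{DJL} and Han and Liu~\cite{HL}. The weighted
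K-energy is affine in $W$, so the positive weights admitting a solution form a
convex set.

\begin{proposition}\label{prop:lowest}
Suppose that $Z=\HH(\CC)$ is nonempty and $\HH(\CC^\circ)$ is empty. Then $Z$ is
homeomorphic to $\mathcal W\times G/K$, where $\mathcal W$ is a convex subset of
a Fr\'echet space and $K\subset G$ is a maximal compact subgroup.
\end{proposition}

\begin{proof}
\emph{Step 1.}
Alternative (b) of Lemma~\ref{lem:alternative} holds at every point of $Z$. The
quantity in \eqref{eq:normal} is positive, so the function $w$ of
Lemma~\ref{lem:structure} is nonconstant. Hence all stabilizers are maximal
compact subgroups. Fix $u\in Z$, with stabilizer $K$ and Killing potential $h$.
Let $\zeta$ be the Hamiltonian field of $h$, and put $I=h(X)$.

For $K$-invariant $v$, let $h_v$ be the Hamiltonian of $\zeta$ with
$\mu_v$-mean zero. Invariance of the Duistermaat--Heckman measure and of the
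Futaki invariant gives
\[
 h_v\dn=h\dn,\qquad \int_Xh_vR_v\,d\mu_v=\sigma_\CC(h\dn).
\]
If $v\in Z$, then $h_v$ satisfies \eqref{eq:normal}. Therefore
$R_v=\pi(v)\circ h_v$, where
\[
 \pi(v)=\rho_v\circ(h\dn)^{-1}\in C^\infty(I).
\]
Every $G$-orbit in $Z$ contains a $K$-invariant point. Thus $\pi$ is defined and
$G$-invariant on $Z$, and every $v\in Z$ has a Killing potential $h_v$ with the
same properties. If $v_j\to v$ in $Z$, the $h_{v_j}$ are bounded solutions of
$L_{v_j}h_{v_j}=0$, so a subsequence converges smoothly. By
Lemma~\ref{lem:structure}(i), the map $\pi$ is continuous. Put
$\mathcal W=\pi(Z)$.

\paragraph{Step 2.}
We show that $\mathcal W$ is convex and that the fibres of $\pi$ are $G$-orbits.
Let $v_0,v_1\in Z$ be $K$-invariant, and put $w_t=(1-t)\pi(v_0)+t\pi(v_1)$. To
make the weights positive, take the product of $X$ with a round $\mathbb P^1$ of
large scalar curvature $s$. The two product metrics have scalar curvatures
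$\underline S+s+w_i(h_{v_i})>0$. They are invariant under a maximal torus of
$K\times SO(3)$, which is a maximal torus of $G\times PGL_2(\mathbb C)$.

If $w_0=w_1$, uniqueness in (W) shows that $v_0$ and $v_1$ lie in one $G$-orbit.
In general, (W) gives a metric on $X\times\mathbb P^1$ with weight
$\underline S+s+w_t$. Since $w_t$ is nondecreasing and nonconstant,
Lemma~\ref{lem:structure}(ii) applies to it. After an automorphism, it is
invariant under $K\times SO(3)$. Its potential relative to an invariant product
metric is then independent of the second variable. So it is the product of
some $\omega_v$ with the round metric, and
\[
 \rho_v=w_t\circ h\dn=(1-t)\rho_{v_0}+t\rho_{v_1}\in\CC .
\]
Hence $w_t\in\mathcal W$.

\paragraph{Step 3.}
We construct local sections of $\pi$. Let $v\in Z$ be $K$-invariant and
$w=\pi(v)$. For $K$-invariant $v'$, let $\mathfrak z_{v'}$ be the space of
Hamiltonians of the center of $\operatorname{Lie}K$, including the constants.
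We have $h_{v+\xi}=h_v+\frac12\langle\nabla h_v,\nabla\xi\rangle$. By
\eqref{eq:linearization}, the linearization of
$v'\mapsto R_{v'}-w(h_{v'})$ at $v$ is therefore $-L_v$. On $K$-invariant
functions, its kernel and cokernel are $\mathfrak z_v$.

For $w'$ near $w$ in $C^\infty(I)$, the implicit function theorem and elliptic
regularity give a $K$-invariant $v'=v'(w')\in\HH_0$, continuous in $w'$, with
\[
 R_{v'}-w'(h_{v'})\in\mathfrak z_{v'} .
\]
The pairing of the left side with the normalized Hamiltonian of a fixed central
field, or with a constant, does not depend on the $K$-invariant metric. If
$w'\in\mathcal W$, these pairings vanish for one such metric. Hence
$R_{v'}=w'(h_{v'})$, so $v'\in Z$ and $\pi(v')=w'$.

On a neighborhood $\mathcal V$ of $w$ in $\mathcal W$, the map
$(w',gK)\mapsto g\cdot v'(w')$ is a continuous bijection from
$\mathcal V\times G/K$ to $\pi^{-1}(\mathcal V)$. Its inverse is continuous
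because $\pi$ is continuous and the action is proper. Thus $\pi$ is a fibre
bundle over the contractible metrizable space $\mathcal W$, and so it is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sublevels}]
For $\CC\ne\{0\}$, apply Proposition~\ref{prop:boundary} or
Proposition~\ref{prop:lowest}. For $\CC=\{0\}$, the space $\HH(\CC)$ consists of
the cscK metrics. If there are any, they form one orbit of $\Aut_0(X)$
by~\cite{BB}, with maximal compact stabilizer by~\cite{Calabi}. This orbit is
a Euclidean space.

Majorization does not increase $L^p$ norms or enlarge the convex hull of the
essential range. Hence each nonempty set in the corollary is defined by a
convex condition. The assertion about $C^{4,\alpha}$ potentials is part of
Proposition~\ref{prop:open}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $u$ be extremal but not cscK, and put $h=R_u$. Choose $w\ne\mathrm{id}$ close
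to the identity in $C^\infty(I)$, with $w(h)-h$ orthogonal to $\mathfrak z_u$.
The argument of Step 3 gives $v$ with $\rho_v=w\circ h\dn\ne\rho_u$. By
\eqref{eq:lower} along the geodesic generated by $h$, every profile $\rho$
satisfies $\int\rho\,h\dn\ge\int(h\dn)^2$. Equality holds for $\rho_u$ and
$\rho_v$. Since $h\dn$ is strictly decreasing, neither of them majorizes any
other profile. The nonconvex condition ``$\rho\prec\rho_u$ or $\rho\prec\rho_v$''
therefore defines a disconnected space of metrics.
\end{remark}

\section{Calabi-energy infima and stability}\label{sec:stability}

\subsection{Geodesic rays}

The K-energy extends to a lower semicontinuous, geodesically convex functional
on $\EE^1$. Each point of $\EE^1$ is a $d_1$-limit of smooth potentials along
which $\Mab$ converges \cite[Theorems 1.2 and 1.3]{BDL17}. For $v\in\EE^1$, let
$\lambda(0,v)$ be the rearrangement of $\dot\Gamma_{0,v}(0)$ with respect to
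$\mu_0$. By~\cite[Lemma 3.4]{BDL20}, we still have
\[
 \|\lambda(0,v)-a\|_{L^1}=d_1(a,v)\qquad(a\in\mathbb R).
\]
Pointwise convergence of these functions of $a$ implies weak convergence of the
distributions and convergence of their first absolute moments. Hence
$v\mapsto\lambda(0,v)$ is continuous from $\EE^1$ to $L^1(0,1)$. Identity
\eqref{eq:roof} also persists. It shows that $\sup\lambda(0,v)=\sup_Xv$.

Fix $y\in\HH_0$. By \eqref{eq:lower} and (G3), the functional
$\Mab+\int\rho_y\lambda(0,\cdot)$ is bounded below on $\HH$, and hence on
$\EE^1$. Along a ray, $\lambda(0,\ell_t)=t\lambda_\ell$. Thus
\begin{equation}\label{eq:weak}
 \Mab^\infty(\ell)+\int_0^1\rho_y\lambda_\ell\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If $\rho_y+\delta e\in\CC$, then \eqref{eq:weak} gives
$\Mab^\infty(\ell)+\sigma_\CC(\lambda_\ell)\ge\delta\|\lambda_\ell\|_{(1)}>0$.
Conversely, suppose that $\HH(\CC^\circ)$ is empty.

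\paragraph{Step 1.}
Choose $f_1,f_2,\dots$ in $\CC^\circ$ whose elements bounded by $N$ are
$L^1$-dense in $\{f\in\CC^\circ:|f|\le N\}$, for every integer $N$. Then
$\sigma_\CC(\lambda)=\sup_i\int f_i\lambda$ for every nonincreasing
$\lambda\in L^1$. Let $\KK_j$ be the hull of $f_1,\dots,f_j$. It satisfies
$\KK_j+2\delta_je\subset\CC$ for some $\delta_j>0$. If it were coercive,
Theorem~\ref{thm:resolvent} and \eqref{eq:inside} would give a classical
potential with profile in $\CC^\circ$. Smoothing it in $C^4$ would give a point
of $\HH(\CC^\circ)$. Hence $\KK_j$ is not coercive, and there is $v_j\in\HH_0$
with
\[
 \Mab(v_j)+\sigma_{\KK_j}(\lambda(0,v_j))\le d_1(0,v_j)/j-j .
\]
Since $\sigma_{\KK_j}\ge0$ and $\Mab$ is bounded below on bounded sets, we have
$d_1(0,v_j)\to\infty$.

\paragraph{Step 2.}
Let $\ell^j$ be the geodesic from $0$ to $v_j$, parametrized with unit
$d_1$-speed. By convexity of $\Mab$,
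\[
 \Mab(\ell^j_t)+\sigma_{\KK_j}(\lambda(0,\ell^j_t))\le t/j,
 \qquad0\le t\le d_1(0,v_j).
\]
In particular, the entropy is bounded on bounded time intervals. Sets with
bounded entropy and bounded $d_1$-distance are relatively compact
\cite[Theorem 2.17]{BBEGZ}, and limits of geodesics are geodesics
\cite[Proposition 1.11]{BDL17}. So a subsequence converges to a ray $\ell$ of
unit speed with $\AM(\ell_t)=0$. Lower semicontinuity of $\Mab$ and continuity
of $\lambda(0,\cdot)$ give $\Mab(\ell_t)+t\int f_i\lambda_\ell\le0$ for all $i$
and $t$. Hence $\Mab^\infty(\ell)+\sigma_\CC(\lambda_\ell)\le0$.
\end{proof}

\subsection{Test configurations}

Assume in this subsection that $[\omega_0]=2\pi c_1(L)$. A test configuration
$\mathcal X$ of nonzero norm determines a ray $\ell$ with
$\lambda_\ell=\lambda_{\mathcal X}$ \cite{His16} and
$\Mab^\infty(\ell)\le\Mab^{\NA}(\mathcal X)$ \cite[Proposition 5.1]{Xia}. In the
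other direction, we assemble an approximation from known results. For $q=2$,
the analogous step is carried out in~\cite[Section 9]{Hisamoto}.

\begin{lemma}\label{lem:tc}
For every ray $\ell$ with $\Mab^\infty(\ell)<\infty$, there are test
configurations $\mathcal X_j$ such that $\lambda_{\mathcal X_j}\to\lambda_\ell$
in $L^1$ and, for every $1\le q\le\infty$,
\[
 \limsup_j\Mab^{\NA}(\mathcal X_j)\le\Mab^\infty(\ell),\qquad
 \limsup_j\|\lambda_{\mathcal X_j}\|_{(q)}\le\|\lambda_\ell\|_{(q)} .
\]
\end{lemma}

\begin{proof}
Each non-Archimedean potential $U$ of finite energy determines a maximal
geodesic $\ell^U$ \cite[Section 6]{BBJ}. This assignment preserves order, and
\[
 \ell^{U+c}_t=\ell^U_t+ct,\qquad \AM(\ell^U_1)=E^{\NA}(U),\qquad
 \sup\ell^U_1=\sup U .
\]
By Li~\cite[Theorems 1.2 and 1.7]{Li}, we have $\ell=\ell^U$ for some $U$ with
$\Mab^{\NA}(U)\le\Mab^\infty(\ell)$.

By Darvas and Zhang~\cite[Theorem 1.5 and the paragraph after it]{DZ}, the
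potential $U$ is a decreasing limit of envelopes $U_j$ of rational model
functions, and the entropies converge. By the theorem of
Trusiani~\cite{Trusiani}, each $U_j$ is a limit of potentials of test
configurations, again with convergent entropies. This second approximation is
uniform; see~\cite[proof of Lemma 4.2, Steps 3--6]{LW}. The other terms of
$\Mab^{\NA}$ are continuous under both kinds of limit. We can therefore choose
test configurations $\mathcal X_j$, with potentials $\phi_j$, such that
$|\phi_j-U_j|\le1/j$ and $\Mab^{\NA}(\mathcal X_j)\to\Mab^{\NA}(U)$.

Since $\phi_j\ge U-1/j$, the properties above give
\[
 \lambda_{\mathcal X_j}\ge\lambda_\ell-1/j,\qquad
 \int_0^1\lambda_{\mathcal X_j}\to\int_0^1\lambda_\ell,\qquad
 \sup\lambda_{\mathcal X_j}\to\sup\lambda_\ell .
\]
The first two imply convergence in $L^1$. The assertion about norms follows
from dominated convergence if $q<\infty$. If $q=\infty$, it follows directly
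from the first and third.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $c$ be the infimum. By \eqref{eq:weak} and H\"older's inequality,
$-\Mab^\infty(\ell)\le c\|\lambda_\ell\|_{(q)}$ for every ray with
$\lambda_\ell\in L^q$. The same bound follows for test configurations. This
proves both formulas if $c=0$.

If $c>0$, take $\CC=\{f\in\DD:\|f\|_{L^p}<c\}$. Then $\HH(\CC^\circ)$ is empty.
By $L^p$ duality, $\sigma_\CC(\lambda)=c\|\lambda\|_{(q)}$, with the value
$+\infty$ when $\lambda\notin L^q$. Theorem~\ref{thm:existence} gives a ray with
$\Mab^\infty(\ell)+c\|\lambda_\ell\|_{(q)}\le0$. It attains the supremum in
\eqref{eq:Lp}. Applying Lemma~\ref{lem:tc} to this ray gives \eqref{eq:Lp-tc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{Step 1.}
Let $f$ be an $L^1$ limit of profiles. By \eqref{eq:weak}, inequality
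\eqref{eq:body} holds for rays with bounded potentials, since these have
bounded $\lambda_\ell$. By Darvas and Lu~\cite[Theorem 1.5]{DL}, every ray is a
$d_1$-limit of such rays, with convergence of $\Mab^\infty$. As $f$ is bounded,
\eqref{eq:body} holds for all rays.

\paragraph{Step 2.}
Conversely, assume \eqref{eq:body} and fix $\delta>0$. Applying
Theorem~\ref{thm:existence} to the hull of $f'=f+\delta e$, we obtain
$u\in\HH_0$ with $\rho_u\prec f'$. It suffices to show that $f'$ is a limit of
profiles.

Fix $r>2n$. The functions majorized by $f'$ form the weak closure in $L^r$ of
the functions equidistributed with $f'$ \cite{ATL}. Choose $g_j$ on $(X,\mu_u)$
with $g_j\dn=f'$ and $g_j\rightharpoonup R_u$. The projection of $R_u-g_j$ onto
the finite-dimensional space $\ker L_u$ tends to zero. Inverting $L_u$ on the
orthogonal complement and smoothing in $W^{4,r}$, we find smooth functions
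$\xi_j$ with
\[
 L_u\xi_j=R_u-g_j+o(1)\text{ in }L^r,\qquad
 \xi_j\rightharpoonup0\text{ in }W^{4,r}.
\]
Then $\xi_j\to0$ in $C^3$. Since scalar curvature is affine in the fourth
derivatives,
\[
 R_{u+\xi_j}=R_u-L_u\xi_j+o(1)=g_j+o(1)\quad\text{in }L^r .
\]
The volume forms converge uniformly, so $\rho_{u+\xi_j}\to f'$ in $L^1$.

The statement about test configurations follows from Lemma~\ref{lem:tc} and the
paragraph before it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semistable}]
The hypothesis says that $0$ is an $L^1$ limit of profiles. By
Theorem~\ref{thm:convex}, every ray has $\Mab^\infty\ge0$. Now apply
\eqref{eq:Lp} with $p=\infty$. In a cohomologically K-semistable real ample
class, we have $\inf\Ca=0$ by~\cite[Corollary 1.3]{LW}, so the hypothesis holds.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ATL} A.~Alvino, G.~Trombetti, and P.-L.~Lions,
\emph{On optimization problems with prescribed rearrangements},
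Nonlinear Anal. \textbf{13} (1989), 185--220.

\bibitem{AJL} V.~Apostolov, S.~Jubert, and A.~Lahdili,
\emph{Weighted K-stability and coercivity with applications to extremal
K\"ahler and Sasaki metrics}, Geom. Topol. \textbf{27} (2023), 3229--3302.

\bibitem{AB} M.~F.~Atiyah and R.~Bott,
\emph{The Yang--Mills equations over Riemann surfaces},
Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BB} R.~J.~Berman and B.~Berndtsson,
\emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness
of extremal metrics}, J. Amer. Math. Soc. \textbf{30} (2017), 1165--1196.

\bibitem{BBEGZ} R.~J.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj, and
A.~Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log
Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 27--89.

\bibitem{BBJ} R.~J.~Berman, S.~Boucksom, and M.~Jonsson,
\emph{A variational approach to the Yau--Tian--Donaldson conjecture},
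J. Amer. Math. Soc. \textbf{34} (2021), 605--652.

\bibitem{BDL17} R.~J.~Berman, T.~Darvas, and C.~H.~Lu,
\emph{Convexity of the extended K-energy and the large time behavior of the weak
Calabi flow}, Geom. Topol. \textbf{21} (2017), 2945--2988.

\bibitem{BDL20} R.~J.~Berman, T.~Darvas, and C.~H.~Lu,
\emph{Regularity of weak minimizers of the K-energy and applications to
properness and K-stability},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 267--289.

\bibitem{BHJ} S.~Boucksom, T.~Hisamoto, and M.~Jonsson,
\emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of
pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem{Calabi} E.~Calabi, \emph{Extremal K\"ahler metrics II}, in
\emph{Differential Geometry and Complex Analysis}, Springer, 1985, 95--114.

\bibitem{CC} X.~X.~Chen and J.~Cheng,
\emph{On the constant scalar curvature K\"ahler metrics (I): A priori estimates},
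J. Amer. Math. Soc. \textbf{34} (2021), 909--936.

\bibitem{Darvas} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes},
Adv. Math. \textbf{285} (2015), 182--219.

\bibitem{DarvasCompletion} T.~Darvas,
\emph{The Mabuchi completion of the space of K\"ahler potentials},
Amer. J. Math. \textbf{139} (2017), 1275--1313.

\bibitem{DL} T.~Darvas and C.~H.~Lu,
\emph{Geodesic stability, the space of rays and uniform convexity in Mabuchi
geometry}, Geom. Topol. \textbf{24} (2020), 1907--1967.

\bibitem{DR} T.~Darvas and Y.~A.~Rubinstein,
\emph{Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere
equation, and rooftop obstacle problems},
J. Math. Soc. Japan \textbf{68} (2016), 773--796.

\bibitem{DZ} T.~Darvas and K.~Zhang,
\emph{Understanding entropy using Aubin--Yau deformations}, arXiv:2610.21198.

\bibitem{DJL} E.~Di Nezza, S.~Jubert, and A.~Lahdili,
\emph{Weighted cscK metrics (II): the continuity method}, arXiv:2503.22183.

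\bibitem{Donaldson} S.~K.~Donaldson, \emph{Lower bounds on the Calabi functional},
J. Differential Geom. \textbf{70} (2005), 453--472.

\bibitem{HL} J.~Han and Y.~Liu,
\emph{On the existence of weighted-cscK metrics}, arXiv:2406.10939.

\bibitem{Hirai} H.~Hirai, \emph{Generalized gradient flows in Hadamard manifolds
and convex optimization on entanglement polytopes}, arXiv:2511.12064.

\bibitem{His16} T.~Hisamoto, \emph{On the limit of spectral measures associated
to a test configuration of a polarized K\"ahler manifold},
J. Reine Angew. Math. \textbf{713} (2016), 129--148.

\bibitem{Hisamoto} T.~Hisamoto,
\emph{Lower bound of the Calabi functional and non-Archimedean K-energy},
arXiv:2611.11938.

\bibitem{Kirwan} F.~Kirwan, \emph{Convexity properties of the moment mapping, III},
Invent. Math. \textbf{77} (1984), 547--552.

\bibitem{Lahdili} A.~Lahdili, \emph{Convexity of the weighted Mabuchi functional
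and the uniqueness of weighted extremal metrics},
Math. Res. Lett. \textbf{30} (2023), 541--576.

\bibitem{Lempert} L.~Lempert,
\emph{The principle of least action in the space of K\"ahler potentials},
arXiv:2009.09949.

\bibitem{Li} C.~Li, \emph{Geodesic rays and stability in the cscK problem},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 1529--1574.

\bibitem{LW} H.~Li and B.~Wang,
\emph{Calabi-energy sublevels, K-stability and Calabi flow}, arXiv:2611.14189.

\bibitem{OpenAI} OpenAI, \emph{A finite-time singularity of Calabi flow on
projective space}, preprint (2026), github.com/openai/math.

\bibitem{Palais} R.~S.~Palais,
\emph{Homotopy theory of infinite dimensional manifolds},
Topology \textbf{5} (1966), 1--16.

\bibitem{Sha} Z.~Sha, \emph{A variational characterization of positive scalar
curvature K\"ahler metrics}, arXiv:2608.20023.

\bibitem{Sha2} Z.~Sha, \emph{Positive scalar curvature K\"ahler metrics and
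shifted K-stability}, arXiv:2608.20030.

\bibitem{Streets} J.~Streets,
\emph{Long time existence of minimizing movement solutions of Calabi flow},
Adv. Math. \textbf{259} (2014), 688--729.

\bibitem{Sze} G.~Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler Metrics},
Grad. Stud. Math. \textbf{152}, Amer. Math. Soc., 2014.

\bibitem{TZ} G.~Tian and K.~Zhang,
\emph{On the geometry of K-semistable manifolds}, arXiv:2612.01921.

\bibitem{Trusiani} A.~Trusiani, with an appendix by S.~Boucksom,
\emph{A solution to the Yau--Tian--Donaldson Conjecture through Special Fujita
Approximations}, arXiv:2605.30063.

\bibitem{Whitney} H.~Whitney, \emph{Differentiable even functions},
Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem{Xia} M.~Xia, \emph{On sharp lower bounds for Calabi-type functionals and
destabilizing properties of gradient flows},
Anal. PDE \textbf{14} (2021), 1951--1976.

\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler
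manifold and the complex Monge--Amp\`ere equation, I},
Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
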